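\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\gr}{\mathfrak s}
\newcommand{\tM}{\tilde M}
\newcommand{\tV}{\tilde V}
\newcommand{\pa}{\partial}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\reg}{\mathrm{r}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\he}{\widehat e}
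\newcommand{\hp}{\widehat p}

\title{A short proof of the Godbillon-Vey index theorem\\ on foliated bundles with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Atiyah-Patodi-Singer formula of Moriyoshi and Piazza for the Godbillon-Vey index of a longitudinal Dirac operator with invertible boundary family. A single norm on smoothing kernels makes the relative Godbillon-Vey cocycle continuous and admits a functional calculus for the Dirac operator. A single path of projections in this calculus then yields the index class, the relative index class, excision and the eta term. The local term is deduced from the classical local index theorem.
\end{abstract}

\tableofcontents

\section{{\bf Introduction}}

A foliation need not carry an invariant transverse measure, and without one a longitudinal Dirac operator $D$ has no measured index. It still has an index class in the $K$-theory of the foliation $C^*$-algebra, and this class can be paired with cyclic cocycles of positive degree. In codimension one the basic example is the Godbillon-Vey cocycle $\tau_{GV}$. On closed foliated bundles the resulting index was computed by Connes \cite{Co86}, and again by Moriyoshi and Natsume \cite{MN} with the graph projection. See \cite{GL} for a superconnection proof, and \cite{MR,AAS} for the Godbillon-Vey invariant in $KK$-theory.

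\medskip
In the presence of a boundary the model is the theorem of Atiyah, Patodi and Singer \cite{APS}. Ramachandran \cite{Ra} extended it to measured foliations. Leichtnam and Piazza \cite{LP} extended it to higher indices on foliated bundles, under a polynomial growth hypothesis. The Godbillon-Vey index lies outside both results and was treated by Moriyoshi and Piazza \cite{MP}. They associate with $\tau_{GV}$ a relative cyclic cocycle $(\tau^\reg_{2p},\sigma_{2p+1})$ and obtain, when the boundary family $D^\pa$ is invertible,
\begin{equation}\label{intro}
\Ind_{GV}(D)=\langle \Ind(D,D^\pa),[(\tau^\reg_{2p},\sigma_{2p+1})]\rangle=\int_{X_0}\AS\wedge\omega_{GV}-\eta_{GV}.
\end{equation}
Their scheme has since been carried over to Galois coverings and to proper actions \cite{GMP,PT}, but we know of no other proof of \eqref{intro}. Most of \cite{MP} is analysis. It builds a Wiener-Hopf extension, Schatten ideals, a tower of domains of closed derivations and a parametrix, and it needs separate estimates for each index class and each cocycle.

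\medskip
{\it The purpose of this paper is to prove \eqref{intro} without that apparatus.} We keep the relative pairing of \cite{MP} and replace the analysis by three observations.
\begin{itemize}
\item One norm suffices. The regularized trace is an ordinary trace against a compactly supported weight, so it grows only linearly with the length of cylinder involved. The unbounded derivation in $\tau_{GV}$ need not be treated as an operator, since it can be measured as a linear functional. The eta cocycle needs no estimate at all, being the coboundary of a continuous cochain.
\item One path suffices. Functions of $D$ supported in the spectral gap of $D^\pa$ belong to the ideal. If the graph projection of $tD$ is frozen near the origin of the spectrum, it therefore converges as $t\to\infty$ to a representative of the index class. The index formula is the fundamental theorem of calculus along this path.
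\item At small time every term of the regularized cochain has the same limit up to an explicit sign. So the local contribution reduces to one heat coefficient and a count of terms.
\end{itemize}

No lemma of \cite{MP} or \cite{MN} is assumed. Apart from the standard formalism of $K$-theory and cyclic cohomology, the results we quote are the classical facts (A), (B), (C) of Subsection \ref{facts} and the properties of Connes' operator $S$ in Subsection \ref{S}.

Several ideas are borrowed. The cocycles, and the computation in Proposition \ref{cocycle}, are those of \cite{MP}; for relative pairings see also \cite{LMP}. Derivations with values in a dual space are Connes' $1$-traces \cite{Co86}. The use of functions supported in a spectral gap is familiar from coarse index theory \cite{Roe16}. Algebras of operators well approximated by operators of finite propagation appear in \cite{En}, and Proposition \ref{Kiso} is a case of the density principle of \cite{Ni}. In the local computation we use the commutator expansion of \cite{CM}, and we pass from resolvents to heat kernels by a Laplace transform as in \cite{Qu}.

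\medskip
Section \ref{data} fixes the geometric data and Section \ref{alg} contains the algebra. The norm is introduced in Section \ref{norm} and the path in Section \ref{index}. The theorem is stated and proved in Section \ref{theorem}, where we also comment on a sign and a constant in \cite{MP}. The longer verifications are collected in Section \ref{proofs}.

\section{{\bf Foliated bundles and Dirac operators}}\label{data}

\subsection{Cylindrical ends}
Let $M$ be a compact oriented riemannian manifold with boundary, of dimension $2n\ge2$, and let $\tM$ be a Galois $\Gamma$-cover. Let $\Gamma$ act on $S^1$ by orientation preserving diffeomorphisms, and let $X_0=\tM\times_\Gamma S^1$. All structures are of product type near the boundary. They are extended constantly to
$$\tV=\tM\cup\big((-\infty,0]\times\pa\tM\big),\qquad X=\tV\times_\Gamma S^1,$$
and to the cylinder $\RR\times\pa\tM$. The foliation of $X$ is denoted by $\F$. We write $s$ for the cylindrical coordinate, extended by $0$ on $\tM$.

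Fix a fundamental domain $F=F_0\cup((-\infty,0]\times F_\pa)$ in $\tV$, with $F_0$ and $F_\pa$ relatively compact. We orient $X$ by $dx\wedge d\theta$, where $dx$ is the volume form of $\tV$.

\subsection{The Godbillon-Vey form}
The modular function $\psi>0$ on $\tV\times S^1$ is defined by requiring $\psi^{-1}dx\wedge d\theta$ to be the lift of a chosen volume form of $X$. Put $\phi=\log\psi$ and $\dot\phi=\pa_\theta\phi$. Then $\phi(\gamma x,\gamma\theta)=\phi(x,\theta)+\log\gamma'(\theta)$, and so
\begin{equation}\label{inv}
\phi(x,\theta)-\phi(y,\theta)\quad\text{and}\quad\psi(x,\theta)\big(\dot\phi(x,\theta)-\dot\phi(y,\theta)\big)\quad\text{are $\Gamma$-invariant.}
\end{equation}
With $d$ the differential along $\tV$, the Godbillon-Vey form is $\omega_{GV}=d\phi\wedge d\dot\phi\wedge d\theta$.

\subsection{Dirac operators}\label{facts}
Let $D=(D_\theta)_{\theta\in S^1}$ be the equivariant family of Dirac operators of a $\mathbb Z_2$-graded Clifford module $E$ along the fibers of $\tV\times S^1\to S^1$. The grading operator is $\gr$, and $\str=\tr(\gr\,\cdot)$. The conventions are those of \cite{BGV}; in particular $[D,f]=c(df)$. We set
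$$c_1=c(d\dot\phi),\qquad c_2=c(d\phi).$$
The endomorphism $c_2$ is invariant. The endomorphism $c_1$ is bounded on $F\times S^1$, but in general not on a fiber. Let $D^\pa$ be the boundary family and $D^\cyl$ the family on the cylinder.

\medskip\noindent
{\bf Assumption.} There is $\epsilon>0$ such that
\begin{equation}\label{gap}
\mathrm{spec}(D^\pa_\theta)\cap(-\epsilon,\epsilon)=\emptyset\quad\text{for all }\theta.
\end{equation}
Since $(D^\cyl)^2=-\pa_s^2+(D^\pa)^2$, the family $D^\cyl$ has the same gap.

\medskip
The fibers have bounded geometry, uniformly in $\theta$, and the following facts hold with constants independent of $\theta$. Let $H^j$ be the Sobolev space with norm $\|(1+D_\theta^2)^{j/2}\cdot\|_{L^2}$. We normalize the Fourier transform by $f(\lambda)=\int\widehat f(\xi)e^{i\xi\lambda}d\xi$.

\smallskip\noindent
{\bf (A)} \cite[\S2]{Roe88} A differential operator of order $d$ whose coefficients are bounded with all derivatives maps $H^{j+d}$ to $H^j$. A bounded operator $H^{-n-1}\to H^{n+1}$ has a continuous kernel, bounded by a constant times the operator norm.

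\smallskip\noindent
{\bf (B)} \cite{CGT,Roe87} The group $e^{i\xi D}$ propagates at unit speed. If $\widehat f\in C_c^\infty[-\rho,\rho]$, then $f(D)$ has a kernel which is smooth in $(x,y,\theta)$ and vanishes for $\mathrm{dist}(x,y)>\rho$. It depends only on the geometry within distance $\rho$ of $x$.

\smallskip\noindent
{\bf (C)} \cite[Ch.~4]{BGV}, \cite[Ch.~12]{Roe98} Assign Getzler order one to covariant derivatives and to Clifford multiplication by $1$-forms, and order zero to endomorphisms commuting with the Clifford action. Then $D^2$ has Getzler order two. Let $Q$ be a differential operator of Getzler order at most $q$ and let $\alpha,\alpha'$ be $1$-forms, all with compact support. As $u\downarrow0$, uniformly in $x$,
\begin{gather*}
\str(Qe^{-uD^2})(x,x)=O(u^{-q/2}),\\
u\,\str\big(c(\alpha)c(\alpha')e^{-uD^2}\big)(x,x)\,dx\longrightarrow(2\pi i)^{-n}\big[\alpha\wedge\alpha'\wedge\widehat A\wedge\ch\big]_{2n}.
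\end{gather*}
Here $\widehat A=\det^{1/2}\frac{R/2}{\sinh(R/2)}$ and $\ch=\str_{E/S}\exp(-F^{E/S})$. This is the local index theorem in Getzler's form: the $j$-th heat coefficient has Getzler order at most $2j$, and the top symbols on the diagonal add up to $\widehat A\,\exp(-F^{E/S})$.

\smallskip
We normalize the Atiyah-Singer form by
\begin{equation}\label{AS}
\AS=-\tfrac12(2\pi i)^{-n}\,\widehat A\wedge\ch .
\end{equation}

\section{{\bf The relative cocycle: algebraic preliminaries}}\label{alg}

\subsection{Three algebras of kernels}
Let $J_c$ be the algebra of smooth invariant kernels $k(x,y,\theta)$ on $\tV\times\tV\times S^1$, acting on $E$, with $\Gamma$-compact support. Its closure in the norm $\|k\|_{C^*}=\sup_\theta\|k_\theta\|$ is $C^*(X,\F)$. Let $B_c$ be the algebra of smooth $\RR\times\Gamma$-invariant kernels on the cylinder with $\RR\times\Gamma$-compact support.

Let $A_c$ consist of the kernels $k=a+\chi\ell\chi$ with $a\in J_c$ and $\ell\in B_c$. Here $\chi$ is a smooth function of $s$, equal to $1$ near $-\infty$ and to $0$ near $0$. Putting $\pi(k)=\ell$, we get an exact sequence
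$$0\to J_c\to A_c\xrightarrow{\pi}B_c\to0 .$$
For $\rho\ge1$ let $A_\rho$ be the space of $k\in A_c$ which vanish where $|s(x)-s(y)|>\rho$ and agree with $\pi(k)$ where $\min(s(x),s(y))<-\rho$. Put $J_\rho=J_c\cap A_\rho$. Then $A_c=\bigcup A_\rho$ and $A_\rho A_{\rho'}\subset A_{\rho+\rho'}$. By (B), if $\widehat f\in C_c^\infty[-\rho,\rho]$ then $f(D)\in A_\rho$ and $\pi(f(D))=f(D^\cyl)$.

We use the commuting derivations
$$\delta_1k=[\dot\phi,k],\qquad\delta_2k=[\phi,k],\qquad\text{and, on the cylinder,}\quad\delta_3\ell=[\ell,s].$$
By \eqref{inv}, $\delta_2$ preserves $A_c$, while $\delta_1$ takes values in the bimodule $\psi^{-1}A_c=A_c\psi^{-1}$.

\subsection{The regularized trace}
For $k\in\psi^{-1}J_c$ and $\ell\in\psi^{-1}B_c$ put
$$\omega(k)=\int_{F\times S^1}\tr k(x,x,\theta)\,dx\,d\theta,\qquad\omega^\pa(\ell)=\int_{F_\pa\times S^1}\tr\ell\big((0,y),(0,y),\theta\big)\,dy\,d\theta .$$
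If $k\in A_c$, $k'\in\psi^{-1}A_c$, and one of them has $\Gamma$-compact support, then $\omega(kk')=\omega(k'k)$. Indeed, both sides are the integral over $(\tV\times\tV\times S^1)/\Gamma$ of the invariant measure $\tr(k(x,y,\theta)k'(y,x,\theta))\,dx\,dy\,d\theta$. For the same reason $\omega^\pa$ is a trace.

For $k\in\psi^{-1}A_c$, Melrose's regularization \cite{Me} of $\omega(k)$ is
$$\omega^\reg(k)=\lim_{L\to\infty}\Big(\int_{(F\cap\{s\ge-L\})\times S^1}\tr k(x,x,\theta)\,dx\,d\theta-L\,\omega^\pa(\pi k)\Big).$$
Fix a smooth function $g$ on $(-\infty,0]$, supported in $[-2,0]$, with $g=1$ on $[-1,0]$ and $\int g=0$. Put $g_\rho=g(s/\rho)$. The diagonal of $k\in\psi^{-1}A_\rho$ is independent of $s$ for $s<-\rho$, so
\begin{equation}\label{weight}
\omega^\reg(k)=\omega(g_\rho k)\qquad(k\in\psi^{-1}A_\rho).
\end{equation}

\begin{lemma}\label{commutator}
Let one of $k,k'$ lie in $A_c$ and the other in $\psi^{-1}A_c$, and put $\ell=\pi k$, $\ell'=\pi k'$. Let $\chi^0$ be the characteristic function of $\{s\le0\}$ on the cylinder. Then
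$$\omega^\reg([k,k'])=\omega^\pa(\ell\,\delta_3\ell')=\omega(\ell\,[\chi^0,\ell']),$$
where the last trace is taken on the cylinder.
\end{lemma}

\begin{proof}
By \eqref{weight}, for large $\rho$ the left side is the integral of
$$\tr\big(k(x,y,\theta)k'(y,x,\theta)\big)\,\big(G(s(x))-G(s(y))\big),$$
with $G=g_\rho$ extended by $1$ to $s>0$. On the support of the integrand we have $k=\ell$ and $k'=\ell'$. The right side is the same integral with $G=1-\chi^0$. In both cases $\int_\RR(G(s+v)-G(s'+v))\,dv=s-s'$. Integrating first over translations therefore gives the middle term.
\end{proof}

\subsection{The cocycles}
Let $\varepsilon_1,\varepsilon_2$ be Grassmann variables. Put $\delta k=\delta_1k\,\varepsilon_1+\delta_2k\,\varepsilon_2$ and $\langle k\,\varepsilon_1\varepsilon_2\rangle=\frac12\omega^\reg(k)$. The cochains of \cite{MP} are
\begin{align*}
\tau^\reg_{GV}(k_0,k_1,k_2)&=\tfrac13\big(\langle k_0\,\delta k_1\delta k_2\rangle+\langle k_1\,\delta k_2\delta k_0\rangle+\langle k_2\,\delta k_0\delta k_1\rangle\big),\\
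\sigma_{GV}(\ell_0,\dots,\ell_3)&=\tfrac16\sum_{\alpha\in\mathfrak S_3}\sgn(\alpha)\,\omega^\pa(\ell_0\,\delta_{\alpha(1)}\ell_1\,\delta_{\alpha(2)}\ell_2\,\delta_{\alpha(3)}\ell_3).
\end{align*}
In \cite{MP} the second is written with $\omega$ and $[\chi^0,\cdot\,]$ in place of $\omega^\pa$ and $\delta_3$. By Lemma \ref{commutator} and the trace property this is the same functional.

\begin{proposition}\label{cocycle}
We have $b\tau^\reg_{GV}=\pi^*\sigma_{GV}$. On $J_c$ the cochain $\tau^\reg_{GV}$ is the Godbillon-Vey cocycle $\tau_{GV}(k_0,k_1,k_2)=\langle k_0\,\delta k_1\delta k_2\rangle$.
\end{proposition}

\begin{proof}
Kernels of the form $\delta_jk$ vanish on the diagonal, so $\langle\delta(\cdot)\rangle=0$. Hence
$$3\tau^\reg_{GV}(k_0,k_1,k_2)=\langle k_0\,\delta k_1\delta k_2\rangle+\langle\delta k_1\delta k_2\,k_0\rangle-\langle\delta k_2\,k_0\,\delta k_1\rangle .$$
On $J_c$ the three terms are equal by the trace property. In general, the Leibniz rule gives
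$$3\,b\tau^\reg_{GV}(k_0,\dots,k_3)=\langle[k_0\delta k_1\delta k_2,k_3]\rangle+\langle[\delta k_2\delta k_3k_0,k_1]\rangle+\langle[\delta k_3k_0\delta k_1,k_2]\rangle .$$
By Lemma \ref{commutator}, these commutators give the terms of $3\sigma_{GV}$ in which $\delta_3$ falls on $\ell_3$, $\ell_1$ and $\ell_2$ respectively.
\end{proof}

As $\pi$ is onto, it follows that $\sigma_{GV}$ is a cyclic cocycle.

\subsection{The operator $S$ and the pairings}\label{S}
Connes' operator $S$ raises the degree of a cyclic cochain by two \cite[Part II, \S1]{Co85}. We normalize it as in \cite[III.1]{Co94}, so that the pairing $\frac1{p!}\varphi(e,\dots,e)$ of a $2p$-cocycle with an idempotent is $S$-invariant. We need three of its properties.
\begin{itemize}
\item[(S1)] $S\varphi(a_0,a_1,\dots)$ is a universal linear combination of values of $\varphi$ on products of the $a_i$. In each term every $a_i$ occurs once and the cyclic order is kept.
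\item[(S2)] $bS\varphi=\frac{q+1}{q+3}Sb\varphi$ if $\varphi$ has degree $q$.
\item[(S3)] If $\varphi=\int a_0\,da_1da_2$ is the character of a cycle, then
$$S^{p-1}\varphi(a_0,\dots,a_{2p})=(p-1)!\sum_w\int a_0w .$$
The sum runs over the $\binom{p+1}2$ ways to cut $a_1\cdots a_{2p}$ into $p-1$ adjacent pairs and two single letters, with $d$ applied to the single letters.
\end{itemize}
The last is the cup product with the $2(p-1)$-cocycle on $\CC$ whose value at $(1,\dots,1)$ is $(p-1)!$. Put
$$\tau_{2p}=S^{p-1}\tau_{GV},\qquad\tau^\reg_{2p}=S^{p-1}\tau^\reg_{GV},\qquad\sigma_{2p+1}=\tfrac3{2p+1}S^{p-1}\sigma_{GV}.$$
By (S2), $b\tau^\reg_{2p}=\pi^*\sigma_{2p+1}$. By (S1) and the Leibniz rule, $\tau^\reg_{2p}(k_0,\dots,k_{2p})$ is a linear combination of {\it words}. A word is $\omega^\reg$ of a cyclic rotation of $k_0\cdots k_{2p}$, with $\delta_1$ applied to one factor and $\delta_2$ to another.

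We adjoin $1$ and $\gr$ to our algebras, writing $A_c^{++}=A_c\oplus\CC\oplus\CC\gr$ and so on, and we let the cochains ignore the new summands. In a word, a factor $\gr$ can be moved from any argument to its cyclic neighbour. So $b\tau^\reg_{2p}$ vanishes when an argument lies in $\CC\oplus\CC\gr$, and the identity $b\tau^\reg_{2p}=\pi^*\sigma_{2p+1}$ persists. Put $e_1=\frac12(1-\gr)$ and abbreviate $\tau(e,\dots,e)$ to $\tau(e)$.

In a Banach completion, the pairing of a triple $(e,e_1,p_t)$, where $p_t$ is a path of idempotents from $\pi(e)$ to $e_1$, is \cite{LMP,MP}
\begin{equation}\label{relpair}
\frac1{p!}\tau^\reg_{2p}(e)+\frac{2p+1}{p!}\int\sigma_{2p+1}([\dot p_t,p_t],p_t,\dots,p_t)\,dt .
\end{equation}

\section{{\bf A Banach completion}}\label{norm}

{\it From now on $N=2n+2$ and $p\ge2n+3$.} Constants $C$ depend only on $p$ and the geometric data.

\subsection{The norm}
For $0\le\alpha\le N$ and a family of operators $k$, put
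$$\|k\|_\alpha=\sup\big\{\|k_\theta\|_{H^j\to H^{j+\alpha}}:\ \theta\in S^1,\ -n-1\le j\le n+1-\alpha\big\}.$$
These norms are finite on $A_c$, increase with $\alpha$, and dominate $\|\cdot\|_{C^*}$. They satisfy $\|kk'\|_{\alpha+\beta}\le\|k\|_\alpha\|k'\|_\beta$ for $\alpha+\beta\le N$. By (A), $\|k\|_N$ controls the supremum of the kernel. The norms $\|g_\rho\|_0$ are bounded for $\rho\ge1$.

We measure $\delta_1k$ by duality:
$$\nu(k)=\sup\Big\{\frac{|\omega(\delta_1k\cdot a)|}{(1+\rho)\|a\|_N}:\ \rho\ge1,\ 0\ne a\in J_\rho\Big\}.$$
This is finite, because $\psi\,\delta_1k\in A_c$ and $F\cap\{s\ge-\rho\}$ has volume $O(\rho)$. For $k\in A_\rho$ and $k'\in A_{\rho'}$, the identity
$$\omega(\delta_1(kk')\,a)=\omega(\delta_1k\cdot k'a)+\omega(\delta_1k'\cdot ak)$$
gives
\begin{equation}\label{leibniz}
\nu(kk')\le(1+\rho')\,\nu(k)\|k'\|_0+(1+\rho)\,\|k\|_0\,\nu(k').
\end{equation}
For $k\in A_\rho$ put
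$$q_\rho(k)=(1+\rho)^2\big(\|k\|_{1/2}+\|\delta_2k\|_0\big)+(1+\rho)\,\nu(k).$$
Then \eqref{leibniz} shows that $q_{\rho+\rho'}(kk')\le q_\rho(k)q_{\rho'}(k')$.

\begin{definition}
Let $\fA$ be the completion of $A_c$ in the submultiplicative norm
$$\|k\|_\fA=\inf\Big\{\sum_jq_{\rho_j}(k_j):\ k=\sum_jk_j\text{ a finite sum},\ k_j\in A_{\rho_j}\Big\}.$$
Let $\fJ$ be the closure of $J_c$ in $\fA$, and let $\pi:\fA\to\fB=\fA/\fJ$ be the quotient map.
\end{definition}

Multiplication by $\gr$ is isometric on $\fA$. Since $\|k\|_{1/2}\le\|k\|_\fA$, elements of $\fA$ act as families of operators, and there is a homomorphism $\iota:\fJ\to C^*(X,\F)$. We shall not need to know whether $\iota$ is injective.

\subsection{Continuity of the cocycles}

\begin{proposition}\label{extend}
Every word extends continuously to $\fA$. The pair $(\tau^\reg_{2p},\sigma_{2p+1})$ extends to a continuous relative cocycle for $\fA\to\fB$, and $\tau_{2p}$ to a continuous cocycle on $\fJ$.
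\end{proposition}

\begin{proof}
Let $k_j\in A_{\rho_j}$ and $\rho=\sum\rho_j$. By \eqref{weight}, a word has the form
$$\omega^\reg(T\,\delta_1k_i\,T')=\omega(\delta_1k_i\cdot T'g_\rho T),\qquad T'g_\rho T\in J_{3\rho}.$$
The product $T'g_\rho T$ has $2p-1\ge2N$ undifferentiated factors $k_j$, each of which gains half a derivative. Hence the word is bounded by
$$C(1+\rho)\,\nu(k_i)\prod_{j\ne i}\big(\|k_j\|_{1/2}+\|\delta_2k_j\|_0\big)\le C\prod_jq_{\rho_j}(k_j).$$
By multilinearity it is bounded by $C\prod\|k_j\|_\fA$. So $\tau^\reg_{2p}$ extends. The continuous cochain $b\tau^\reg_{2p}$ vanishes when an argument lies in $J_c$, hence when it lies in $\fJ$. It therefore descends to $\fB$, where it extends $\sigma_{2p+1}$.
\end{proof}

\begin{proposition}\label{Kiso}
The map $\iota_*:K_0(\fJ)\to K_0(C^*(X,\F))$ is an isomorphism, so $\tau_{2p}$ pairs with $K_0(C^*(X,\F))$. The pairing does not depend on $p$. It agrees with the pairing defined by any holomorphically closed Banach algebra $\fJ'$, with $J_c\subset\fJ'\subset C^*(X,\F)$, to which some $\tau_{2p'}$ extends as a continuous cyclic cocycle.
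\end{proposition}

The proof is in Subsection \ref{pfK}.

\subsection{Functions of the Dirac operator}
Write $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$. Let $\mathcal S$ be the algebra of smooth functions on $\RR$ with $f^{(j)}=O(\langle\lambda\rangle^{-1-j})$ for all $j$. We give it the norm
$$[f]=\sum_{j\le5}\sup_\lambda\,\langle\lambda\rangle^{3/4+j}|f^{(j)}(\lambda)| .$$
Since $3/4<1$, the Schwartz functions are dense in $\mathcal S$. Hence so is $\mathcal S_c=\{f:\widehat f\in C_c^\infty\}$.

\begin{proposition}\label{calculus}
\begin{enumerate}
\item The map $f\mapsto f(D)$ extends from $\mathcal S_c$ to a continuous homomorphism $\mathcal S\to\fA$.
\item If $f\in C_c^\infty(-\epsilon,\epsilon)$, then $f(D)\in\fJ$.
\end{enumerate}
\end{proposition}

The proof is in Subsection \ref{pfcalc}. The second statement is the only place where \eqref{gap} is used.

\section{{\bf Index classes and excision}}\label{index}

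\subsection{The two classes}
Let $Q$ be a parametrix for $D^+$ which is a multiplier of $C^*(X,\F)$. Suppose that $S_+=1-QD^+$, $S_-=1-D^+Q$ and $S_-D^+$ lie in $C^*(X,\F)$. The index class $\Ind(D)\in K_0(C^*(X,\F))$ is $[P_Q]-[e_1]$, where
$$P_Q=\begin{pmatrix}S_+^2&S_+(1+S_+)Q\\S_-D^+&1-S_-^2\end{pmatrix}$$
is the Connes-Skandalis idempotent \cite[II.9]{Co94}. Such parametrices form a convex set, so the class does not depend on $Q$. We exhibit one below. The Godbillon-Vey index is
$$\Ind_{GV}(D)=\langle\Ind(D),[\tau_{2p}]\rangle .$$

For an odd real function $\vartheta$, the operator
$$e(\vartheta)=\tfrac12\big(1+\gr\cos\vartheta(D)+\sin\vartheta(D)\big)$$
is a projection. It defines an idempotent in $\fA+e_1$ when $1+\cos\vartheta$ and $\sin\vartheta$ lie in $\mathcal S$. The choice $\vartheta_t(\lambda)=2\arctan(t\lambda)$ gives the graph projection
$$e_{tD}=e_1+\he_t,\qquad\he_t=(tD+\gr)^{-1}=(tD+\gr)(1+t^2D^2)^{-1}.$$
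Put $p_t=\pi(e_{tD})$, the graph projection of $tD^\cyl$, and $p_\infty=e_1$. The relative index class $\Ind(D,D^\pa)\in K_0(\fA,\fB)$ is the class of the triple $(e_D,e_1,(p_t)_{1\le t\le\infty})$. The next proposition shows that this path is continuous at infinity.

\subsection{A lift of the path $p_t$}

\begin{proposition}\label{path}
For each $u>0$ there is a path of idempotents $(E_t)_{u\le t\le\infty}$ in $\fA+e_1$, smooth as a function of $1/t$, such that
$$E_u=e_{uD},\qquad\pi(E_t)=p_t,\qquad\iota_*\big([E_\infty]-[e_1]\big)=\Ind(D).$$
\end{proposition}

\begin{proof}
Choose an even $\beta\in C_c^\infty(-\epsilon,\epsilon)$ with $0\le\beta\le1$ and $\beta=1$ near $0$. Put
$$\Theta_t=\beta\vartheta_u+(1-\beta)\vartheta_t,\qquad E_t=e(\Theta_t).$$
For $\lambda\ne0$ we have $\vartheta_t(\lambda)=\pi\sgn\lambda-2\arctan(1/(t\lambda))$. So $1+\cos\Theta_t$ and $\sin\Theta_t$ are smooth functions of $1/t\in[0,1/u]$ with values in $\mathcal S$. Clearly $E_u=e_{uD}$. Since $\Theta_t=\vartheta_t$ outside the support of $\beta$, Proposition \ref{calculus} gives $\pi(E_t)=p_t$ for all $t\le\infty$.

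Put $h=\cos(\Theta_\infty/2)$ and $v=\sin(\Theta_\infty/2)$. Then $h\in C_c^\infty(-\epsilon,\epsilon)$ is even, $h(0)=1$, and $w=v/\lambda$ is smooth, even and positive. The function $(1-h)/\lambda$ lies in $\mathcal S$ and defines a parametrix $Q$ with $S_\pm=h(D)$. Evaluated at $D$, the matrices
$$\begin{pmatrix}h^2&hv\,w^a\\hv\,w^{-a}&1-h^2\end{pmatrix},\qquad0\le a\le1,$$
form a path of idempotents in $\fJ+e_1$ from $E_\infty$ to $P_Q$.
\end{proof}

With $u=1$, the triples $(E_T,e_1,(p_t)_{t\ge T})$, $1\le T\le\infty$, deform the relative index class into the image of $\Ind(D)$. This is the excision formula.

\subsection{The eta integrand}
Put $\hp_t=p_t-e_1$ and $c_3=-c(ds)$. Differentiating $e(\vartheta_t)$ gives
$$[\dot p_t,p_t]=\tfrac12\dot\vartheta_t(D^\cyl)\,\gr=\tfrac1{2t}[\hp_t,\gr].$$
We defined $\sigma_{2p+1}$ on $\fB$ by continuity. The next statement says that on $p_t$ it has the expected value, the one used in \cite{MP}.

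\begin{proposition}\label{integrand}
The number $\sigma_{2p+1}([\dot p_t,p_t],p_t,\dots,p_t)$ is obtained from the algebraic expression of $\sigma_{2p+1}$ by the rules
$$\delta_j\hp_t=t\,\hp_t\,c_j\,\hp_t\quad(j=1,2,3),\qquad\omega^\pa(Tc_1T')=\omega^\pa(c_1T'T).$$
In particular it depends only on the boundary data.
\end{proposition}

The proof is in Subsection \ref{pfeta}.

\section{{\bf The index theorem}}\label{theorem}

The last ingredient is proved in Subsection \ref{pflocal}.

\begin{proposition}\label{local}
$\displaystyle\lim_{t\downarrow0}\frac1{p!}\tau^\reg_{2p}(e_{tD})=\int_{X_0}\AS\wedge\omega_{GV}$.
\end{proposition}

\begin{theorem}[Moriyoshi-Piazza]\label{main}
Let $X_0=\tM\times_\Gamma S^1$ be a foliated bundle with boundary, with leaves of dimension $2n$. Let $D$ be an equivariant Dirac family satisfying \eqref{gap}, and let $p\ge2n+3$. Then the Godbillon-Vey eta invariant
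$$\eta_{GV}=\frac{2p+1}{p!}\lim_{u\downarrow0}\int_u^\infty\sigma_{2p+1}([p_t,\dot p_t],p_t,\dots,p_t)\,dt$$
exists and depends only on the boundary data, and
$$\Ind_{GV}(D)=\langle\Ind(D,D^\pa),[(\tau^\reg_{2p},\sigma_{2p+1})]\rangle=\int_{X_0}\AS\wedge\omega_{GV}-\eta_{GV}.$$
\end{theorem}

\begin{proof}
Let $E_t$ be the path of Proposition \ref{path}. As for any path of idempotents, $\dot E_t=[[\dot E_t,E_t],E_t]$. Therefore
\begin{align*}
\frac d{dt}\tau^\reg_{2p}(E_t)&=(2p+1)\,\tau^\reg_{2p}(\dot E_t,E_t,\dots,E_t)\\
&=(2p+1)\,b\tau^\reg_{2p}([\dot E_t,E_t],E_t,\dots,E_t)\\
&=(2p+1)\,\sigma_{2p+1}([\dot p_t,p_t],p_t,\dots,p_t).
\end{align*}
At the end of the path, $\frac1{p!}\tau^\reg_{2p}(E_\infty)=\frac1{p!}\tau_{2p}(E_\infty)=\Ind_{GV}(D)$. Integrating from $u$ to $\infty$, we obtain
\begin{equation}\label{ftc}
\Ind_{GV}(D)=\frac1{p!}\tau^\reg_{2p}(e_{uD})+\frac{2p+1}{p!}\int_u^\infty\sigma_{2p+1}([\dot p_t,p_t],p_t,\dots,p_t)\,dt .
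\end{equation}
For $u=1$ the right side is the relative pairing \eqref{relpair}, which proves the first equality. Now let $u\downarrow0$. By Proposition \ref{local} the first term converges. Hence so does the integral, and the second equality follows. The dependence on the boundary data is Proposition \ref{integrand}.
\end{proof}

\begin{remark}
In \cite{MP} the degree is restricted by $2p>m(m-1)^2-2$ with $m=2n+1$, that is, $p\ge2n^2(2n+1)$. All these values are covered by Theorem \ref{main}. Our Banach algebras are not those of \cite{MP}, but the index and the eta integrand are the same, by Propositions \ref{Kiso} and \ref{integrand}. The middle term pairs the same triple with the same cocycle.
\end{remark}

\begin{remark}
Two conventions need comment. First, \cite[\S9.1]{MP} leaves the normalization of $\AS$ implicit; for $\tau_{GV}$ as defined there and our orientation, it is \eqref{AS}. Second, $\eta_{GV}$ is printed there with $[\dot p_t,p_t]$ in place of $[p_t,\dot p_t]$. With that order the formula has $+\eta_{GV}$. The proof in \cite{MP} arrives at \eqref{ftc} with the same sign as ours, and the sign changes only when that identity is rearranged.
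\end{remark}

\section{{\bf Proofs}}\label{proofs}

\subsection{Proof of Proposition \ref{Kiso}}\label{pfK}
Let $a$ be a matrix over $J_\rho$ and let $\kappa>\|a\|_{C^*}$. Since $a$ is smoothing, $\|a^m\|_N=O(\kappa^m)$. The entries of $a^m$ lie in $J_{m\rho}$, and the Leibniz rule gives
$$\|\delta_2(a^m)\|_0+\nu(a^m)=O(m^2\kappa^m).$$
So the spectral radius of $a$ over $\fJ$ is at most $\|a\|_{C^*}$.

Represent $K_0$-classes by idempotents with scalar part $\mathrm{diag}(1,0)$. Let $\mathcal U$ be the set of matrices $y$ over $J_c\oplus\CC$ with this scalar part and with $\|y^2-y\|_{C^*}<1/4$. For $y\in\mathcal U$ the series
\begin{equation}\label{riesz}
\Pi(y)=\tfrac12+\big(y-\tfrac12\big)\sum_{m\ge0}\binom{-1/2}m4^m(y^2-y)^m
\end{equation}
converges over $\fJ\oplus\CC$, and its sum is an idempotent. In any Banach algebra, $\Pi$ is continuous where $y^2-y$ has spectral radius less than $1/4$, and it fixes idempotents.

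Every idempotent over $\fJ\oplus\CC$, or over $C^*(X,\F)\oplus\CC$, is approximated there by elements $y\in\mathcal U$, and so is homotopic to some $\Pi(y)$. Thus $\iota_*$ is onto. A path of idempotents over $C^*(X,\F)\oplus\CC$ is approximated by a polygonal path in $\mathcal U$, whose endpoints can be any close approximations of the given ones. Applying $\Pi$ to it shows that $\iota_*$ is injective.

Finally, \eqref{riesz} also converges over $\fJ'\oplus\CC$, because $\fJ'$ is holomorphically closed. Its partial sums $y_m$ have entries in $J_c\oplus\CC$. Take $p\ge\max(p',2n+3)$. In either algebra the pairing with $[\Pi(y)]$ is then $\lim_m\frac1{p!}\tau_{2p}(y_m)$. Independence of $p$ is the $S$-invariance of the pairing. \qed

\subsection{Proof of Proposition \ref{calculus}}\label{pfcalc}
For an operator $a$ put
$$\mathcal D_f(a)=-\int_\RR\int_0^1\widehat{f'}(\xi)\,e^{i(1-v)\xi D}\,a\,e^{iv\xi D}\,dv\,d\xi .$$
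Let $\widehat f\in C_c^\infty[-\rho,\rho]$. Duhamel's formula gives $\delta_jf(D)=\mathcal D_f(c_j)$ on compactly supported sections.

The trace property of $\omega$ holds when one factor is $e^{i\xi D}$ and the other lies in $\psi^{-1}J_c$. To see this, approximate $e^{i\xi\lambda}$ by $e^{i\xi\lambda}z(\lambda/m)$, with $z\in\mathcal S_c$ and $z(0)=1$. Consequently
\begin{equation}\label{duhamel}
\omega(\delta_1f(D)\cdot a)=\omega\big(c_1\mathcal D_f(a)\big)\qquad(a\in J_{\rho'}).
\end{equation}
On the right side $c_1$ is evaluated only on $F\times S^1$, where it is bounded. The kernel $\mathcal D_f(a)$ lies in $J_{\rho+\rho'}$, and $e^{i\xi D}$ is unitary on every $H^j$. Using (A) we obtain
\begin{equation}\label{basic}
\begin{gathered}
\|f(D)\|_{1/2}\le\sup\langle\lambda\rangle^{1/2}|f|,\qquad\|\delta_2f(D)\|_0\le C\|\widehat{f'}\|_{L^1},\\
\nu(f(D))\le C(1+\rho)\|\widehat{f'}\|_{L^1}.
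\end{gathered}
\end{equation}

\smallskip\noindent
{\it Proof of 1.} Let $f\in\mathcal S_c$. Cut $\widehat f$ with a partition of unity formed by the integer translates of a function in $C_c^\infty(-1,1)$. This gives a finite sum $f=\sum f_j$ with
$$f_j(\lambda)=\int f(\lambda-\mu)\,e^{ij\mu}z(\mu)\,d\mu,$$
where $z$ is a fixed Schwartz function and $\widehat{f_j}$ is supported in $[j-1,j+1]$. Four integrations by parts show that
$$\sup\langle\lambda\rangle^{1/2}|f_j|+\|f_j'\|_{L^1}\le C\langle j\rangle^{-4}[f].$$
Also $\|\widehat{f_j'}\|_{L^1}\le C\|f_j'\|_{L^1}$, because the support has length two. So \eqref{basic} gives $q_{|j|+1}(f_j(D))\le C\langle j\rangle^{-2}[f]$. Summing over $j$, we get $\|f(D)\|_\fA\le C[f]$.

\smallskip\noindent
{\it Proof of 2.} Choose $h\in C_c^\infty(-\epsilon,\epsilon)$ with $fh=f$, and $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Define $f_\rho$ by $\widehat{f_\rho}(\xi)=\zeta(\xi/\rho)\widehat f(\xi)$, and define $h_\rho$ in the same way. Then $f_\rho-f$ and $h_\rho-h$ are $O(\rho^{-\infty})$ in the Schwartz space. Put
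$$k_\rho=f_\rho(D)(1-g_\rho),\qquad k'_\rho=h_\rho(D)(1-g_\rho).$$
Both lie in $A_{3\rho}$.

By (B), $k_\rho=f_\rho(D^\cyl)(1-g_\rho)$. By \eqref{gap}, $f(D^\cyl)=0$, so $\|k_\rho\|_{C^*}=O(\rho^{-\infty})$. For each $j$ the operators $k_\rho:H^{-j}\to H^j$ are uniformly bounded, and interpolation gives $\|k_\rho\|_N=O(\rho^{-\infty})$. By \eqref{basic}, $\|\delta_2k_\rho\|_0+\nu(k_\rho)=O(\rho)$. The same estimates hold for $k'_\rho$.

When a derivation is applied to $k_\rho k'_\rho$, one factor stays undifferentiated. Hence, by \eqref{leibniz}, $q_{6\rho}(k_\rho k'_\rho)=O(\rho^{-\infty})$. The elements $f_\rho(D)h_\rho(D)-k_\rho k'_\rho$ of $J_c$ therefore converge in $\fA$ to $f(D)h(D)=f(D)$. \qed

\subsection{Proof of Proposition \ref{integrand}}\label{pfeta}
In this subsection $D$ stands for $D^\cyl$. By (S1), $\sigma_{2p+1}$ is a linear combination of terms $\omega^\pa(\delta_1\ell_i\cdot T)$. Here $T$ is the product of the other $2p+1$ arguments, with $\delta_2$ and $\delta_3$ applied to two of them.

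Take arguments $f_j(D)$ or $\gr f_j(D)$ with $f_j\in\mathcal S_c$, and absorb into $T$ any factor $\gr$ of $\ell_i$. As in \eqref{duhamel}, the term equals $\omega^\pa(c_1\mathcal D_{f_i}(T))$. We have $\|\widehat{f'}\|_{L^1}\le C[f]$, and the bound for $\delta_2$ in \eqref{basic} also holds for $\delta_3$. So $T$ depends continuously on the $f_j$ in the norm $\|\cdot\|_N$. The expression $\omega^\pa(c_1\mathcal D_{f_i}(T))$ is therefore continuous in all the $f_j$, and it gives the value of the term for $f_j\in\mathcal S$.

Now put $r_\pm=(tD\pm i)^{-1}$, so that $\hp_t=\sum_\pm\frac12(1\pm i\gr)r_\pm$. For $f=(t\lambda\pm i)^{-1}$, the function $\widehat f$ is an exponential on a half-line. The double integral then factors, and $\mathcal D_f(a)=t\,r_\pm a\,r_\pm$. Since $\gr$ anticommutes with $D$ and $c_j$,
$$\sum_\pm\tfrac12(1\pm i\gr)\,r_\pm c_jr_\pm=\hp_t\,c_j\,\hp_t .$$
This identity uses no other relation, so it remains valid after $c_1$ is moved to the front. We obtain the stated rules. \qed

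\subsection{Proof of Proposition \ref{local}}\label{pflocal}
Let $0<t\le1$ and $R=(1+t^2D^2)^{-1}=\he_t^{\,2}$. We begin with a consequence of (C).

\begin{lemma}\label{getzler}
Let $f,f'$ be smooth functions of compact support on $\tV\times S^1$, and put $c=c(df)$, $c'=c(df')$. Let $l_1+l_2+l_3=l\ge n+3$. As $t\downarrow0$, uniformly in $(x,\theta)$,
\begin{gather*}
t^2\str(R^{l_1}cR^{l_2}c'R^{l_3})(x,x)\,dx\longrightarrow\frac{(2\pi i)^{-n}}{l-1}\big[df\wedge df'\wedge\widehat A\wedge\ch\big]_{2n},\\
t^4\str\big(R^{l_1}[D^2,f]R^{l_2}[D^2,f']R^{l_3}\big)(x,x)\longrightarrow0 .
\end{gather*}
\end{lemma}

\begin{proof}
Say that $T$ has type $(l,d,q)$ if it is a product, in any order, of $l$ factors $R$ and of fixed compactly supported differential operators, of total order at most $d$ and total Getzler order at most $q$. We claim that if $2l>d+N$ and $2l>q$, then
\begin{equation}\label{claim}
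\str T(x,x)=O(t^{-q}).
\end{equation}
If $T=QR^l$, this follows from (C), from the boundedness of the kernel of $Qe^{-uD^2}$ for $u\ge1$, and from
\begin{equation}\label{laplace}
R^l=\frac1{(l-1)!}\int_0^\infty u^{l-1}e^{-u}e^{-ut^2D^2}\,du .
\end{equation}
In general, move each $R$ to the right by $RQ=QR-t^2R[D^2,Q]R$. This writes $T$ as a term $QR^l$ plus $t^2$ times a sum of products of type $(l+1,d+1,q+2)$. Repeat the step $m$ times. The terms with all $R$ on the right contribute $O(t^{-q})$.

What remains is $t^{2m}$ times products of type $(l+m,d+m,q+2m)$. For $0\le\alpha\le2$, the norm of $R:H^j\to H^{j+\alpha}$ is at most $t^{-\alpha}$. So by (A) the kernel of the remainder is $O(t^{2m-d-m-N})$, which is bounded once $m\ge d+N$. This proves \eqref{claim}.

The operator $[D^2,f]=-2\nabla_{\mathrm{grad}f}+\Delta f$ has order and Getzler order one. So \eqref{claim}, with $q=2$, gives the second limit.

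By the Lichnerowicz formula, $[D^2,c]$ and $[D^2,c']$ have Getzler order at most two. Hence $R^{l_1}cR^{l_2}c'R^{l_3}-cc'R^l$ is $t^2$ times a sum of products of type $(l+1,1,3)$. Its contribution to the first limit is $O(t)$. For $cc'R^l$ we use \eqref{laplace}, (C) and dominated convergence. The constant is $\frac1{(l-1)!}\int_0^\infty u^{l-2}e^{-u}du=\frac1{l-1}$.
\end{proof}

For $i+j+k=2p-1$ and $x\in A_c$ put
$$W_{ijk}(x)=\langle x^i\,\delta x\;x^j\,\delta x\;x^k\rangle .$$
This is a continuous polynomial on $\fA$ by Proposition \ref{extend}. Put
$$I=(2\pi i)^{-n}\int_{S^1}d\theta\int_{F_0}d\dot\phi\wedge d\phi\wedge\widehat A\wedge\ch=2\int_{X_0}\AS\wedge\omega_{GV}.$$
Steps 1 and 2 below show that
\begin{equation}\label{wordlimit}
\lim_{t\downarrow0}W_{ijk}(\he_t)=(-1)^j\frac I{p+1}.
\end{equation}

\smallskip\noindent
{\bf Step 1. Localization.} Let $\mathcal P$ be the closure in $\fA$ of the set of $f(D)+\gr h(D)$ with $\widehat f,\widehat h\in C_c^\infty[-1,1]$. Put $\rho=2p+1$. Choose $f_1,f_2\in C_c^\infty(\tV\times S^1)$ equal to $\dot\phi,\phi$ within distance $\rho$ of $F\cap\{s\ge-2\rho\}$. Define $W'_{ijk}$ like $W_{ijk}$, with $[f_1,\cdot\,]$ and $[f_2,\cdot\,]$ in place of $\delta_1$ and $\delta_2$, and with $\int_{F\times S^1}g_\rho\tr(\cdot)$ in place of $\omega^\reg$. It is continuous for $\|\cdot\|_{1/2}$. By \eqref{weight} and (B), $W_{ijk}=W'_{ijk}$ on $\mathcal P$.

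For $f\in\mathcal S$ put $f^t(\lambda)=f(t\lambda)$. Then $[f^t]=O(t^{-1})$. Away from the origin $\widehat f$ is smooth and rapidly decreasing with all derivatives. So, with $\zeta$ as in Subsection \ref{pfcalc}, $(1-\zeta)\widehat{f^t}$ is $O(t^\infty)$ in the Schwartz space. The remaining part of $f^t$ is a limit in $\mathcal S$ of functions with Fourier transform in $C_c^\infty[-1,1]$.

By Proposition \ref{calculus}, $\he_t$ thus has norm $O(t^{-1})$ in $\fA$ and lies at distance $O(t^\infty)$ from $\mathcal P$. Hence
$$W_{ijk}(\he_t)=W'_{ijk}(\he_t)+O(t^\infty).$$

\smallskip\noindent
{\bf Step 2. The limit of a word.} Let $(f,f')$ be $(f_1,f_2)$ or $(f_2,f_1)$, and put $c=c(df)$, $c'=c(df')$. Since $[f,\he_t]=t\,\he_tc\,\he_t$, we need the pointwise trace of
$$t^2\,\he_t^{\,i+1}\,c\;\he_t^{\,j+2}\,c'\,\he_t^{\,k+1}.$$
Write $\he_t=(\gr+y)R$ with $y=tD$, and recall that odd operators have trace zero. The three exponents add up to $2p+3$, so either one or all three are odd.

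If one is odd, the trace is
$$(-1)^jt^2\str(R^{l_1}cR^{l_2}c'R^{l_3}),\qquad l_1+l_2+l_3=p+2 .$$
If all three are odd, then $j$ is odd. The even part of $(\gr+y)\,c\,(\gr+y)R^{l_2}c'(\gr+y)$ is
$$\gr\big(cyR^{l_2}c'y+ycR^{l_2}c'y+ycR^{l_2}yc'-cR^{l_2}c'\big)=\gr\big(\{y,c\}R^{l_2}\{y,c'\}-cR^{l_2-1}c'\big),$$
and $\{y,c\}=t[D^2,f]$. So the trace is
$$t^4\str\big(R^{l_1}[D^2,f]R^{l_2}[D^2,f']R^{l_3}\big)-t^2\str\big(R^{l_1}cR^{l_2-1}c'R^{l_3}\big),$$
where now $l_1+l_2+l_3=p+3$. In both cases Lemma \ref{getzler} gives the limit
$$\frac{(-1)^j}{p+1}(2\pi i)^{-n}\big[df\wedge df'\wedge\widehat A\wedge\ch\big]_{2n}.$$
This is antisymmetric in $(f,f')$. On the cylindrical part of $F\cap\{s\ge-2\rho\}$ it vanishes, since none of its factors contains $ds$. On $F_0$ we have $g_\rho=1$. Integration gives \eqref{wordlimit}.

\smallskip\noindent
{\bf Step 3. Counting.} By (S1) there are universal constants $\gamma_{abc}$, indexed by positive integers with $a+b+c=2p+1$, such that
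$$S^{p-1}\varphi(x,\dots,x)=\sum\gamma_{abc}\,\varphi(x^a,x^b,x^c)$$
for every cyclic $2$-cochain $\varphi$. By the Leibniz rule,
$$\langle x^a\,\delta(x^b)\,\delta(x^c)\rangle=\sum_{0\le\alpha<b}\ \sum_{0\le\beta<c}W_{a+\alpha,\ b-1-\alpha+\beta,\ c-1-\beta}(x).$$
By \eqref{wordlimit}, at $x=\he_t$ the right side tends to $I/(p+1)$ if $a,b,c$ are all odd, and to $0$ otherwise. This condition is cyclically symmetric, so
$$\lim_{t\downarrow0}\tau^\reg_{2p}(e_{tD})=\frac I{p+1}\sum_{a,b,c\text{ odd}}\gamma_{abc}.$$

To evaluate the sum, consider the cycle generated by $z$ and $dz$, with
$$z^2=1,\qquad z\,dz=-dz\,z,\qquad\textstyle\int z\,dz\,dz=1,\qquad\int dz\,dz=0 .$$
Its character $\varphi_0$ has $\varphi_0(z^a,z^b,z^c)=1$ if $a,b,c$ are all odd, and $0$ otherwise. So the sum is $S^{p-1}\varphi_0(z,\dots,z)$. In (S3) each adjacent pair equals $z^2=1$, so this number is $(p-1)!\binom{p+1}2=\frac12(p+1)!$. Therefore
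$$\lim_{t\downarrow0}\frac1{p!}\tau^\reg_{2p}(e_{tD})=\frac I2=\int_{X_0}\AS\wedge\omega_{GV}.$$
This completes the proof of Proposition \ref{local}, and with it that of Theorem \ref{main}. \qed

\end{document}
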